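# Sharp quantitative stability of Finsler–Sobolev inequalities under nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristály found the optimal Sobolev constant on Finsler spaces with $\mathrm{Ric}_N\ge0$ and positive asymptotic volume ratio. He also described the extremizers when the reversibility is finite. We add a remainder term to his inequality: the deficit controls the $N$-th power of the distance to the Talenti bubbles. The exponent $N$ is optimal, the constant depends only on $N$ and $p$, and the reversibility may be infinite. To our knowledge the estimate is new even for Riemannian manifolds. The main step is a quantitative isoperimetric inequality, proved by a penalized needle decomposition.

## 1. Results

We work in the setting of [K]. Thus $(M,F,\mathsf m)$ is a connected, forward and backward complete, $n$-dimensional Finsler manifold with a smooth measure. It may have a locally convex Lipschitz boundary, meaning that minimizing geodesics between interior points stay in the interior. We assume $\mathrm{Ric}_N\ge0$ with $\max\{n,2\}\le N<\infty$. The condition $N\geq 2$ is automatic unless $n=1$.

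Let $d$ be the possibly asymmetric distance, and let $B^\pm_x(r)$ be the forward and backward balls. Put
$$A^\pm=\lim_{r\to\infty}r^{-N}\mathsf m(B_x^\pm(r))=\omega_N\mathsf{AVR}^\pm,\qquad A=\min\{A^+,A^-\},$$
and assume $A>0$. Call $x$ a *forward pole* if $\mathsf m(B^+_x(r))=A^+r^N$ for all $r$. Backward poles are defined likewise.

Fix $1<p<N$ and set $p'=p/(p-1)$, $q=Np/(N-p)$. On $(0,\infty)$ let
$$d\mu=Nt^{N-1}dt,\qquad W(t)=c_0(1+t^{p'})^{-N},\qquad S^p=\int|(W^{1/q})'|^p\,d\mu,$$
where $c_0$ is chosen so that $\int W\,d\mu=1$. The family $\mathcal B$ of *bubbles* consists of
$$U^+_{x,\lambda}=-\Big(\frac{W(d(x,\cdot)/\lambda)}{A^+\lambda^N}\Big)^{1/q},\qquad U^-_{x,\lambda}=\Big(\frac{W(d(\cdot,x)/\lambda)}{A^-\lambda^N}\Big)^{1/q},\qquad x\in M,\ \lambda>0 .$$

### What was known

Kristály [K, Theorem 1.1], extending Balogh–Kristály [BK], proved the optimal inequality
$$\|F^*(Du)\|_p\ge A^{1/N}S\,\|u\|_q\qquad(u\in L^q).\tag{1.1}$$
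Assuming finite reversibility, he showed in [K, Theorem 1.2] that extremizers are multiples of bubbles centred at poles. He deduced that the flag curvature vanishes along geodesics from the pole. Manini [M] proved the corresponding isoperimetric inequality, and its rigidity under finite reversibility.

Quantitative stability in $\mathbb R^n$, with sharp exponents, is due to Bianchi–Egnell [BE] and Figalli–Zhang [FZ]. Under curvature bounds, the closest results we know are these.

- Nobili–Violo [NV] proved *qualitative* stability of (1.1) on Riemannian manifolds for $p=2$. The proof is by compactness, and the modulus depends on a lower bound for $\mathsf{AVR}$.
- On compact essentially non-branching $\mathsf{CD}(N-1,N)$ spaces, Fathi–Violo [FV] obtained a rate for $p=2$. It concerns the *distribution* $u_\#\mathsf m$ of an almost extremal function.
- On the same spaces, Cavalletti–Maggi–Mondino [CMM] proved a quantitative Lévy–Gromov inequality with exponent $N/(N^2+2N-1)$.

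### What is new

For $\|u\|_q=1$ and $F^*(Du)\in L^p$, define the deficit and the asymmetry by
$$\delta(u)=\frac{\int F^*(Du)^p\,d\mathsf m}{A^{p/N}S^p}-1,\qquad \alpha(u)=\inf_{U\in\mathcal B}\int\big||u|^{q-1}u-|U|^{q-1}U\big|\,d\mathsf m .$$
Note that $\inf_{U\in\mathcal B}\|u-U\|_q^q\le2^{q-1}\alpha(u)$. No assumption on the reversibility is made in this paper.

**Theorem 1.** There is $c=c(N,p)>0$ such that every such $u$ satisfies
$$\int_MF^*(Du)^p\,d\mathsf m\ \ge\ A^{p/N}S^p\big(1+c\,\alpha(u)^N\big).$$
For every $N\ge2$ and $p\in(1,N)$ the exponent $N$ cannot be lowered. This remains so if $c$ may depend on the space and $\mathcal B$ is enlarged to all multiples of bubbles. For integer $N$, it cannot be lowered even on a fixed smooth Riemannian $N$-manifold without boundary and with nonnegative sectional curvature.

For a compact set $E$, let $E^h=\{y:d(E,y)\le h\}$ and $P(E)=\liminf_{h\downarrow0}\mathsf m(E^h\setminus E)/h$.

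**Theorem 2.** There are $\delta_0,C>0$, depending only on $N$, with the following property. Let $E$ be compact, with $\mathsf m(E)=A^+r^N>0$ and $P(E)\le(1+\delta)NA^+r^{N-1}$, where $0\le\delta\le\delta_0$. Then some $x_0\in E$ satisfies
$$\mathsf m\big(E\,\triangle\,B^+_{x_0}(r)\big)\le C\delta^{1/N}\mathsf m(E).$$
The exponent $1/N$ in this statement is optimal.

The next result removes the reversibility hypothesis from [K, Theorem 1.2]. When there is no boundary, it also upgrades radial flatness to flatness everywhere.

**Corollary 3.**

(a) The normalized extremizers of (1.1) are exactly the $U^+_{x,\lambda}$ with $x$ a forward pole and $A^+=A$, and the $U^-_{x,\lambda}$ with $x$ a backward pole and $A^-=A$.

(b) Suppose $\partial M=\emptyset$. An extremizer exists if and only if $N=n$, $M$ is simply connected, and the flag curvature and $S$-curvature vanish identically. In that case $A^+=A^-$ and every bubble is an extremizer.

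We also obtain a quantitative form of the Nobili–Violo theorem, for all $p$ and with no dependence on $\mathsf{AVR}$. We do not claim that its exponent is optimal.

**Corollary 4.** If $F$ is Riemannian (the measure may be weighted), then
$$\inf_{U\in\mathcal B}\frac{\|\nabla(u-U)\|_p}{\|\nabla u\|_p}\le C(N,p)\,\delta(u)^{\frac1{N\max\{2,p\}}}.$$

## 2. Tools

Unless stated otherwise, $c$, $C$ and implied constants depend only on $N$ and $p$. We write $B_x=B^+_x$ and multiply $\mathsf m$ by a constant so that $A^+=1$. The rescaling $(F,\mathsf m)\mapsto(\lambda F,\lambda^N\mathsf m)$ preserves this normalization. Closed balls are compact.

**Volume comparison** [O2]. The ratio $\mathsf m(B_x(r))/r^N$ is nonincreasing, and hence at least $1$. In particular spheres are null sets.

More precisely, take polar coordinates at an interior point $x$. The density $J(t,v)$ of $\mathsf m$, extended by zero after the cut time, is such that $J/t^{N-1}$ is nonincreasing. Weight each direction $v$ by $\lim_{t\to\infty}J/(Nt^{N-1})$. This gives a probability measure $\nu_x$ on unit-speed minimizing rays from $x$ such that
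$$\mathsf m_x:=\int\gamma_\#\mu\;d\nu_x(\gamma)\le\mathsf m.\tag{2.1}$$
The excess $X_x(r)=\mathsf m(B_x(r))-r^N=(\mathsf m-\mathsf m_x)(B_x(r))$ is nondecreasing, and $X_x(r)/r^N$ is nonincreasing. Thus $X_x(r)\le X_x(1)(1+r^N)$. Since $p'(N-1)>N$, it follows that
$$\int\big(1+d(x,\cdot)^{p'}\big)^{1-N}d(\mathsf m-\mathsf m_x)\le CX_x(1).\tag{2.2}$$

**Isoperimetry** [BK, M]. For compact $E$,
$$P(E)\ge N\,\mathsf m(E)^{1-1/N}.\tag{2.3}$$
Applied to balls, this shows that $\mathsf m(B_x(r))^{1/N}-r$ is nondecreasing.

**Coarea.** For compactly supported Lipschitz $g\ge0$,
$$\int_0^\infty P(\{g\ge t\})\,dt\le\int F^*(-Dg)\,d\mathsf m.\tag{2.4}$$
The argument of Bobkov–Houdré [BH] applies. The function $g_h(y)=\max_{d(x,y)\le h}g(x)$ has superlevel sets $\{g\ge t\}^h$, and $(g_h-g)/h\to F^*(-Dg)$ boundedly a.e. Now use Fatou's lemma.

**Localization** ([O1, Theorems 1.1 and 1.2]; see [M, Theorem 2.9] for manifolds with boundary). Call $\rho$ 1-Lipschitz if $\rho(y)-\rho(x)\le d(x,y)$. Let $g$ be bounded and compactly supported with $\int g\,d\mathsf m=0$. Let $\rho$ maximize $\int g\rho\,d\mathsf m$ among 1-Lipschitz functions. The *needles* of $\rho$ are the maximal unit-speed geodesics $\gamma:(0,L)\to M$ along which $\rho$ has slope $1$.

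Up to a null set, the needles partition a set $\mathcal T$, and $g=0$ a.e. outside $\mathcal T$. There is a disintegration $\mathsf m|_{\mathcal T}=\int\mathsf m_\gamma\,d\nu(\gamma)$ such that, for a.e. needle,
$$\int g\,d\mathsf m_\gamma=0,\qquad \mathsf m_\gamma=\gamma_\#(Nk^{N-1}dt)\quad\text{with $k$ positive and concave on }(0,L).$$

We also need that, for a.e. needle and all $t$,
$$\int_{\gamma((0,t))}g\,d\mathsf m_\gamma\le0.\tag{2.5}$$
Indeed, by Kantorovich duality an optimal plan from $g_-\mathsf m$ to $g_+\mathsf m$ is concentrated on pairs with $\rho(y)-\rho(x)=d(x,y)$. So it moves mass forward along needles. Hence $g$ has nonpositive integral over the intersection of any measurable union of needles with any sublevel set of $\rho$. Disintegrating at rational levels gives (2.5).

## 3. Proof of the estimate in Theorem 2

Localizing the transport from $E$ to a large ball is the method of Cavalletti–Manini [CM], and quantitative analysis of needles goes back to [CMM]. We add a second, weak sink of volume $\mathsf m(E)$, placed where the potential is lowest. This sink will turn out to be close both to $E$ and to a ball.

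Rescale so that $r=1$. Assume $P(E)\le N(1+\varepsilon^N)$ with $0<\varepsilon\le\varepsilon_0(N)$, and put
$$\eta=\varepsilon^{N-1},\qquad\text{so that}\qquad\eta^2\le\eta\varepsilon=\varepsilon^N.$$
We shall find $x_0\in E$ with $\mathsf m(E\triangle B_{x_0}(1))\le C\varepsilon$. The case $\delta=0$ then follows by compactness of $E$.

### Step 1. The potential

Choose $o\in E$ and $D\ge1$ with $d\le D$ on $E\times E$. Let $K=\{d(o,\cdot)\le R\}$, where $R>D+2$ will be large depending on $E$ and $\varepsilon$. For $0\le\chi\le1_K$ with $\int\chi\,d\mathsf m=1$, set
$$g_\chi=\eta\chi+\frac{1_K}{\mathsf m(K)}-(1+\eta)1_E .$$
This function has mean zero, is negative on $E$, and is positive on $K\setminus E$.

The admissible $\chi$ form a weak-$*$ compact convex set. The 1-Lipschitz functions on $K$ vanishing at $o$ form a compact convex subset of $C(K)$. By the minimax theorem, $\int g_\chi\rho\,d\mathsf m$ has a saddle point $(\rho,\chi)$, maximal in $\rho$ and minimal in $\chi$.

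Add a constant so that $\min_E\rho=\rho(x_0)=0$. The 1-Lipschitz function $\tilde\rho(y)=\min_{x\in E}(\rho(x)+d(x,y))$ equals $\rho$ on $E$, and $\rho\le\tilde\rho\le R+D$ on $K$. Maximality forces $\tilde\rho=\rho$ a.e. on $K$. We may therefore replace $\rho$ by $\min\{\tilde\rho,R+D\}$, which is defined on $M$ and satisfies
$$\min\{d(E,\cdot),R+D\}\le\rho\le \min\{d(x_0,\cdot),R+D\}.$$

By minimality of $\chi$, there is $\ell\ge0$ such that $\chi=1$ a.e. on $K\cap\{\rho<\ell\}$ and $\chi=0$ a.e. on $\{\rho>\ell\}$. We have $B_{x_0}(t)\subset K\cap\{\rho<t\}$ for $t\le2$, and $\mathsf m(B_{x_0}(t))\ge t^N$. Therefore
$$\ell\le1,\qquad\chi=1\ \text{ a.e. on }B_{x_0}(\ell).\tag{3.1}$$

### Step 2. The needles

Localize $g_\chi$ using $\rho$. The needles have length $L\le R+D$, lie in a compact set, and cover almost all of $K$. By the mean-zero condition, a needle with $\mathsf m_\gamma(E)=0$ has $\mathsf m_\gamma(K)=0$. Discard these needles, and normalize the others by $\mathsf m_\gamma(E)=1$. Then $\nu$ is a probability measure.

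On a needle put
$$H(t)=\int_0^{\min\{t,L\}}Nk^{N-1},\qquad E_\gamma=\gamma^{-1}(E)\subset(0,D],\qquad s=\int\chi\,d\mathsf m_\gamma .$$
We have $\chi\circ\gamma=1_{(0,z)}$ a.e. for some $0\le z\le\ell$. Thus $s=H(z)$, and $\int s\,d\nu=1$. The mean-zero condition and (2.5) give
$$H(L)\ge iR^N,\quad\text{where } i=1+\eta(1-s),\tag{3.2}$$
$$\eta H(t)\le(1+\eta)\int_{E_\gamma\cap(0,t)}Nk^{N-1}\qquad(t\le z).\tag{3.3}$$

Choose $h_j\downarrow0$ realizing $P(E)$, and set $P_\gamma=\liminf_j\mathsf m_\gamma(E^{h_j}\setminus E)/(Nh_j)$. By Fatou's lemma,
$$\int P_\gamma\,d\nu\le1+\varepsilon^N.\tag{3.4}$$
If $t\in E_\gamma$ is the left endpoint of an interval in $(0,L)\setminus E_\gamma$, then $P_\gamma\ge k(t)^{N-1}$.

Let $V=\mathsf m(E^{2D+2})$, which does not depend on $R$. Call a needle *exceptional* if $H(D+2)>V\varepsilon^{-N}$. Every needle starts at a level $\rho\le D$, so $\int H(D+2)\,d\nu\le V$. Hence the exceptional needles have $\nu$-measure at most $\varepsilon^N$.

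Call a needle *regular* if it is not exceptional and $s\le1/(2\eta)$. On such a needle $i\in[\frac12,2]$. Put $\theta=i^{1/(N-1)}-\eta^2\in[\frac14,2]$. For $R$ large, all regular needles satisfy
$$L>D+2,\qquad k'\ge\theta\ \text{ a.e. on }(0,D+1).\tag{3.5}$$
The first assertion follows from (3.2). For the second, concavity and $H(D+2)\le V\varepsilon^{-N}$ bound $k$ on $(0,D+2)$ by a constant $C_1$ independent of $R$. If $k'<\theta$ somewhere in $(0,D+1)$, then $k(t)\le C_1+\theta t$ everywhere. This gives $H(L)\le(\theta^{N-1}+o(1))R^N$, uniformly as $R\to\infty$. Since $i-\theta^{N-1}\ge c\eta^2$, it contradicts (3.2). Fix such an $R$.

On a regular needle let $t_*=\max E_\gamma$ and $\Delta(t)=k(t)-\theta t$. On $[0,D+1]$ the function $\Delta$ is nonnegative, nondecreasing and concave, and
$$(k^N-\theta H)'=Nk^{N-1}\Delta'\ge(\Delta^N)'.$$
Hence $k^N\ge\theta H+\Delta^N$ there. In particular,
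$$P_\gamma^{N/(N-1)}\ge\theta H(t_*)+\Delta(t_*)^N,\qquad H(t_*)\ge1.\tag{3.6}$$

Suppose also that $P_\gamma\le2$. Then $1\le H(t_*)\le2Nt_*$, so concavity and $z\le 1$ give $\Delta(z)\le2N\Delta(t_*)$. Using $\theta s\le k(z)^N$, we obtain
$$s^{1/N}\le\theta^{-1/N}(\theta z+\Delta(z))\le(1+\eta)z+C\Delta(t_*).\tag{3.7}$$

### Step 3. The key inequality

Every non-exceptional needle satisfies
$$P_\gamma\ge1+\frac\eta N(1-s)_+-C\varepsilon^N.\tag{3.8}$$

*Case $s\le1$.* By (3.6), $P_\gamma\ge\theta^{1-1/N}\ge1+\eta(1-s)/N-C\eta^2$.

*Case $1<s\le1/(2\eta)$.* Put $\sigma=s-1$. We may assume $P_\gamma<1$. Then (3.6) gives $\Delta(t_*)^N\le1-\theta\le C\eta\sigma+\eta^2$. By (3.7),
$$c\min\{\sigma,\sigma^{1/N}\}\le(1+\sigma)^{1/N}-1\le C\varepsilon+C\varepsilon^{1-1/N}\sigma^{1/N}.$$
For small $\varepsilon_0$ this excludes $\sigma\ge1$, and then Young's inequality gives $\sigma\le C\varepsilon$. Thus $P_\gamma\ge\theta^{1-1/N}\ge1-C\varepsilon^N$.

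*Case $s>1/(2\eta)$.* The set $E_\gamma$ has mass $1<s/4$, so there is $t'\notin E_\gamma$ with $s/2<H(t')<3s/4$. By (3.3), $E_\gamma\cap(0,t')$ has mass at least $1/8$. Let $t$ be its largest element.

Concavity of $k$ gives $Hk'\le k^N$, which says that $H^{1/N}$ is concave. Since $t<z\le1$,
$$P_\gamma\ge k(t)^{N-1}=H(t)^{1-1/N}(H^{1/N})'(t)\ge\tfrac18\big(1-(3/4)^{1/N}\big)s^{1/N}\ge1$$
for small $\varepsilon_0$. This proves (3.8).

### Step 4. Conclusion

Integrate (3.8), using (3.4) and the bound on the exceptional needles. This gives $\int(1-s)_+d\nu\le C\varepsilon^N/\eta=C\varepsilon$ and $\int(1-P_\gamma)_+d\nu\le C\varepsilon^N$. By $\int s\,d\nu=1$ and (3.4),
$$\int|s-1|\,d\nu\le C\varepsilon,\qquad\int|P_\gamma-1|\,d\nu\le C\varepsilon^N.\tag{3.9}$$

Let $G$ be the set of regular needles with $s\le2$ and $P_\gamma\le2$. Then $\nu(G^c)\le C\varepsilon$. On $G$, (3.6) yields
$$H(t_*)-1+\Delta(t_*)^N\le C\big(|P_\gamma-1|+\eta|s-1|+\eta^2\big).\tag{3.10}$$
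The integral $\int|\chi-1_E|\,d\mathsf m_\gamma$ is at most $|s-1|+2(H(t_*)-1)$ on $G$, and at most $|s-1|+2$ on every needle. Therefore
$$\|\chi-1_E\|_1\le C\varepsilon.$$

By (3.9) and Markov's inequality, some needle in $G$ has $|s-1|\le C\varepsilon$ and $|P_\gamma-1|\le C\varepsilon^N$. On it, (3.10) gives $\Delta(t_*)\le C\varepsilon$, and then (3.7) gives $\ell\ge z\ge1-C\varepsilon$.

Finally, (3.1) and volume comparison give $\ell^N\le\mathsf m(B_{x_0}(\ell))\le1$ and $\mathsf m(B_{x_0}(1))\le\ell^{-N}$. Hence $\|\chi-1_{B_{x_0}(1)}\|_1\le C\varepsilon$, and the estimate follows. ∎

## 4. Proof of the estimate in Theorem 1

Write $W_{x,\lambda}=\lambda^{-N}W(d(x,\cdot)/\lambda)$.

**Proposition 5.** Let $A^+=1$, $u\ge0$, $\|u\|_q=1$, and $\int F^*(-Du)^p\,d\mathsf m\le(1+\delta)S^p$ with $\delta\geq0$. Then
$$\inf_{x,\lambda}\|u^q-W_{x,\lambda}\|_1\le C\delta^{1/N}.$$

**Proof.** The infimum is at most $2$, because $\int W_{x,\lambda}\,d\mathsf m\to1$ as $\lambda\to\infty$. So assume $\delta$ is positive and small, and put $\varepsilon=\delta^{1/N}\ge\sqrt\delta$.

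The left side is continuous in $u\in L^q$. We may therefore approximate $u$, increasing $\delta$ by arbitrarily little, in three steps.

1. Multiply $u$ by $\zeta(d(o,\cdot)/R)$, where $\zeta$ is a nonincreasing cutoff. By Hölder's inequality, $\|F^*(-Du)\|_p$ increases by $o(1)$ as $R\to\infty$.
2. On a compact set $F$ is comparable to a Riemannian metric. The usual density of Lipschitz functions lets us take $u$ Lipschitz and compactly supported.
3. Replace $u$ by $ue^{\kappa d(o,\cdot)}$ with $\kappa$ small. The critical sets of these functions in $\{u>0\}$ are essentially disjoint for distinct $\kappa$. So we can arrange that all positive level sets are null.

### Step 1. Three remainder terms

Write $f=u^q=c_0Z^{-N}$, with $Z=\infty$ where $f=0$. On $\{f>0\}$ put $a=F^*(DZ)/p'$. Then $F^*(-Du)^p$ is a fixed multiple of $fa^p$, and the hypothesis reads
$$\int fa^p\,d\mathsf m\le(1+\delta)M_0,\qquad M_0=\int t^{p'}W\,d\mu .$$

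Define $T(z)$ by
$$\int_0^{T(z)}W\,d\mu=\int_{\{Z\le z\}}f\,d\mathsf m .$$
This is an increasing homeomorphism from $[\min Z,\infty)$ onto $[0,\infty)$, with inverse $z(T)$. Put $\tau=T(Z)$. Then $\tau_\#(f\mathsf m)=W\mu$, so $\int f\tau^{p'}d\mathsf m=M_0$.

As functions of $T$, or equivalently of $z$, let
$$r=\mathsf m(\{Z\le z\})^{1/N},\qquad P=P(\{Z\le z\}),\qquad y=\frac rT,\qquad b=\frac Tr\frac{dr}{dT}.$$
We have $r(T)^N=\int_0^T\big(z(t)/(1+t^{p'})\big)^Nd\mu(t)$. So $r$ is $C^1$ on $(0,\infty)$, and
$$z=(1+T^{p'})\,y\,b^{1/N},\qquad T\frac{dy}{dT}=y(b-1).\tag{4.1}$$

The next computation is a level-set version of the transport proof of Cordero-Erausquin–Nazaret–Villani [CNV]. Apply (2.4) to $g=\int_{\min\{Z,j\}}^jz^{-N}T(z)\,dz$ and let $j\to\infty$. This gives
$$\int fa\tau\,d\mathsf m\ge\frac{c_0}{p'}\int z^{-N}TP\,dz.$$
Let $d\omega=(1+T^{p'})^{1-N}d\mu(T)$, which is a finite measure. By Tonelli's theorem and (4.1),
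$$N\int z^{-N}Tr^{N-1}dz=\frac N{N-1}\int z^{1-N}\,d(Tr^{N-1})=\frac1{N-1}\int\big(b^{\frac1N-1}+(N-1)b^{\frac1N}\big)d\omega .$$
Integration by parts gives $M_0=\frac{c_0N}{p'(N-1)}\int d\omega$. Put $Y=a^p/p+\tau^{p'}/p'-a\tau$. Combining these relations,
$$\int fY\,d\mathsf m+\frac{c_0}{p'}\int z^{-N}T(P-Nr^{N-1})\,dz+\frac{c_0}{p'(N-1)}\int\big(b^{\frac1N-1}+(N-1)b^{\frac1N}-N\big)d\omega\le\frac{M_0\delta}p .$$

The first integrand is nonnegative by Young's inequality, and the second by (2.3). The third is at least $c\beta^2$, where $\beta=\min\{|b-1|,1\}$. Hence
$$\int fY\,d\mathsf m+\int z^{-N}T(P-Nr^{N-1})\,dz+\int\beta^2d\omega\le C\delta.\tag{4.2}$$

### Step 2. Choice of scale and a gradient bound

By (4.2) there is $T_0\in[4,5]$ with $b(T_0)\le2$. The rescaling $(F,\mathsf m,f)\mapsto(\lambda F,\lambda^N\mathsf m,\lambda^{-N}f)$ preserves the hypotheses and $b$, and multiplies $y$ by $\lambda$. So we may assume $y(T_0)=1$.

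Then $z(T)\le z(T_0)\le C$ for $T\le T_0$. By (4.1), $b\le C$ wherever $T\le T_0$ and $y\ge\frac12$. Put $I(T)=\big|\int_{T_0}^T\beta(t)\,dt/t\big|$. Integrating the differential equation in (4.1) from $T_0$ gives
$$\min\{|y-1|,\tfrac12\}\le CI\quad(T\le T_0),\qquad(1-y)_+\le I\quad(T\ge T_0).\tag{4.3}$$

The density of $\omega$ with respect to $dT/T$ behaves like a positive power of $T$ at $0$ and a negative power at $\infty$. By Fubini and Cauchy–Schwarz, $\int I\,d\omega\le C\int\beta\,d\omega\le C\sqrt\delta$. Consequently
$$\int f\,(1+\tau^{p'}-Z)_+\,d\mathsf m=c_0\int(1-yb^{1/N})_+\,d\omega\le C\int(I+\beta)\,d\omega\le C\sqrt\delta.$$

On the set $\Omega=\{a>\tau^{p'-1}\}$ we have $Y\ge c\,(a-\tau^{p'-1})^2a^{p-2}$. Moreover $\int_\Omega fa^{2-p}d\mathsf m\le C$. For $p\le2$ this follows from $a^{2-p}\le1+a^p$, and for $p>2$ from $a^{2-p}\le1+\tau^{-1}$ on $\Omega$. Define
$$e=(a-\tau^{p'-1})_++(1+\tau^{p'}-Z)_+$$
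on $\{f>0\}$, and $e=0$ elsewhere. By Cauchy–Schwarz and (4.2),
$$\int fe\,d\mathsf m\le C\sqrt\delta.\tag{4.4}$$
Since $(f-c_0)_+\le Nf(1-Z)_+\le Nfe$, we also have
$$\int(f-c_0)_+\,d\mathsf m\le C\sqrt\delta.\tag{4.5}$$
Finally, $\tau^{p'-1}-t^{p'-1}\le(\tau^{p'}-t^{p'})_+/t$ for $t>0$. Therefore
$$a\le t^{p'-1}+(1+1/t)\,e\qquad\text{whenever }Z\le1+t^{p'}.\tag{4.6}$$

### Step 3. Choice of centre

On $[1,4]$, (4.1)–(4.3) give $|y-1|\le C\sqrt\delta$ and
$$\int_1^4|z(T)-1-T^{p'}|\,dT\le C\sqrt\delta.$$
By monotonicity, $T(1+t^{p'})\in[1,4]$ for $t\in[2,3]$. Computing the area between the two graphs in the other variable gives $\int_2^3|T(1+t^{p'})-t|\,dt\le C\sqrt\delta$.

By this and (4.2), there is $t_1\in[2,3]$ such that, at the level $z_1=1+t_1^{p'}$,
$$|T-t_1|\le C\sqrt\delta,\qquad P-Nr^{N-1}\le C\delta .$$
The compact set $E=\{Z\le z_1\}$ then satisfies
$$\mathsf m(E)^{1/N}=t_1+O(\varepsilon),\qquad\int_Ef\,d\mathsf m=\int_0^{t_1}W\,d\mu+O(\varepsilon).\tag{4.7}$$

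Theorem 2 and volume comparison provide $x_0$ such that $B=B_{x_0}(t_1)$ satisfies $\mathsf m(E\triangle B)\le C\varepsilon$. Since spheres are null, we may move $x_0$ slightly into the interior. We have $X_{x_0}(1)\le X_{x_0}(t_1)\le C\varepsilon$. With $W_0=W_{x_0,1}$, (2.2) gives
$$\int W_0\,d(\mathsf m-\mathsf m_{x_0})\le C\varepsilon,\qquad(\mathsf m-\mathsf m_{x_0})(B)\le C\varepsilon.\tag{4.8}$$
From (4.5), (4.7) and (4.8),
$$\int_B(f-W_0)\,d\mathsf m=O(\varepsilon),\qquad\int_{M\setminus B}(f-W_0)\,d\mathsf m=O(\varepsilon).\tag{4.9}$$
It remains to bound $f$ from below outside $B$ and from above inside $B$.

### Step 4. Propagation along rays

Regard $f,Z,a,e$ as functions of $t$ along a ray $\gamma$ from $x_0$. By (2.1), on $\nu_{x_0}$-a.e. ray we have $Z'\le p'a$ a.e. on $\{Z<\infty\}$. Let $s_\gamma$ be the length of $\{t\in[1,4]:\gamma(t)\in E\triangle B\}$. Then $\int s_\gamma\,d\nu_{x_0}\le C\varepsilon$.

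*Outside $B$.* Put $\varrho=(Z-1)_+^{1/p'}$ and $\psi(t)=\min\{(1-t/\varrho)_+,\frac12\}$. The function $\psi$ is locally Lipschitz on $(0,\infty)$.

There is $t'\in[1,t_1]$ with $\psi(t')\le s_\gamma$. If $s_\gamma<1$, take $t'\in[t_1-s_\gamma,t_1]$ with $\gamma(t')\in E$. Otherwise take $t'=t_1$.

Where $1\le t<\varrho<2t$, apply (4.6) with $\varrho$ in place of $t$. It gives $\varrho'\le1+2e$. Also $f=W(\varrho)\ge cW(t)$ there. Hence
$$\psi'=-\frac1\varrho+\frac{t\varrho'}{\varrho^2}\le\frac{2e}t\le\frac{Cfe}{tW(t)}.$$
Elsewhere on $[1,\infty)$ we have $\psi'=0$ a.e. Now $(W-f)_+\le CW\psi$, and $\int_t^\infty W\,d\mu\le Ct^NW(t)$ for $t\ge1$. Integrating from $t'$ and using Fubini,
$$\int_{t_1}^\infty(W-f)_+\,d\mu\le Cs_\gamma+C\int_0^\infty fe\,d\mu.\tag{4.10}$$

*Inside $B$.* On $[0,4]$ put $\varphi(t)=(1+t^{p'}-\max\{Z,1\})_+$, a Lipschitz function.

There is $t''\in[t_1,4]$ with $\varphi(t'')\le Cs_\gamma$. If $s_\gamma<1$, take $t''\in[t_1,t_1+s_\gamma]$ with $Z\ge z_1$. Otherwise take $t''=t_1$.

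Where $\varphi>0$ we have $f\ge c$, and (4.6) gives $\varphi'\ge-Cfe/t$. So $\varphi(t)\le Cs_\gamma+C\int_t^4fe\,d\xi/\xi$ for $t\le t_1$. Since $(\min\{f,c_0\}-W)_+\le C\varphi$, Fubini gives
$$\int_0^{t_1}(\min\{f,c_0\}-W)_+\,d\mu\le Cs_\gamma+C\int_0^\infty fe\,d\mu.\tag{4.11}$$

Integrate (4.10) and (4.11) against $\nu_{x_0}$. By (2.1), (4.4), (4.5) and (4.8),
$$\int_{M\setminus B}(W_0-f)_+\,d\mathsf m+\int_B(f-W_0)_+\,d\mathsf m\le C\varepsilon .$$
Together with (4.9), this gives $\|f-W_0\|_1\le C\varepsilon$. ∎

**Functions of either sign.** Drop the normalization $A^+=1$, and let $u$ be as in Theorem 1. Since $\alpha(u)\le2$, we may assume $\delta=\delta(u)$ is small. We have
$$F^*(Du)^p=F^*(Du_+)^p+F^*(-Du_-)^p\quad\text{a.e.}$$
Let $\sigma\le\frac12$ be the smaller of the two numbers $\|u_\pm\|_q^q$. Applying (1.1) to $u_+$ and $-u_-$,
$$1+\delta\ge\sigma^{p/q}+(1-\sigma)^{p/q}\ge1+c\,\sigma^{p/q}.$$
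Thus $\sigma\le C\delta$. After normalization, the larger part has energy at most $(1+C\delta)A^{p/N}S^p$. Since $A\le A^\pm$, Proposition 5 applies to it: with $F$ if it is $u_-$, and with the reverse metric if it is $u_+$. Hence $\alpha(u)\le C\delta^{1/N}$. ∎

## 5. Proofs of the corollaries

**Corollary 3(a).** Let $\delta(u)=0$. By Theorem 1, $\alpha(u)=0$. Pass to a subsequence of approximating bubbles with a fixed sign. Reversing $F$ and the sign of $u$ if necessary, and normalizing $A^+=1$, we have $u\le0$ and $W_{x_j,\lambda_j}\to|u|^q$ in $L^1$ and a.e.

By volume comparison,
$$\mathsf m(\{W_{x_j,\lambda_j}>t\})\ge\lambda_j^N\,\mu(\{W>\lambda_j^Nt\}).$$
The $dt$-integral of the right side is $1$, and that of the left side tends to $1$. So the right side converges in $L^1(dt)$ to $\mathsf m(\{|u|^q>t\})$. If $\lambda_j$ tended to $0$ or $\infty$ along a subsequence, it would converge to zero pointwise. We may thus assume $\lambda_j\to\lambda\in(0,\infty)$.

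Convergence at a point $w$ with $u(w)\neq0$ now bounds $d(x_j,w)$. Closed backward balls are compact, so we may assume $x_j\to x$. Then $u=U^+_{x,\lambda}$, and
$$1=\int W_{x,\lambda}\,d\mathsf m=1+\lambda^{-N}\int_0^\infty X_x(\lambda t)\,|W'(t)|\,dt .$$
Hence $X_x\equiv0$, so $x$ is a forward pole.

By the eikonal equation and the layer-cake formula, a bubble $U^\pm_{x,\lambda}$ centred at a corresponding pole has norm $1$ and energy $(A^\pm)^{p/N}S^p$. It is therefore extremal exactly when $A^\pm=A$. ∎

**Corollary 3(b).** We use [K, Proposition 2.1], which needs no bound on the reversibility. It says that $x$ is a forward pole if and only if its cut locus is empty and, along every unit-speed geodesic from $x$, the flag curvature $\mathsf K(\dot\gamma(t),\cdot)$ vanishes and the $S$-curvature equals $(n-N)/t$.

Suppose an extremizer exists. By (a) there is a pole, which we may take to be a forward pole. Write $d\mathsf m=\sigma\,dx$ in coordinates. At every point,
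$$\lim_{r\to0}r^{-n}\mathsf m(B^\pm_x(r))=\Theta(x):=\sigma(x)\,\big|\{v:F(x,v)<1\}\big|.$$
At the pole this forces $N=n$ and $\Theta=A^+$. Then $\mathrm{Ric}_n\ge0$ forces the $S$-curvature to vanish identically.

This is known to imply that $\Theta$ is constant, and we recall why. If $G^i$ are the spray coefficients, the $S$-curvature is $\partial_{v^i}G^i-v^i\partial_{x^i}\log\sigma$. Its vanishing gives $\partial_{v^i}\partial_{v^j}G^i=\partial_{x^j}\log\sigma$. By Liouville's formula, the nonlinear parallel transport $\dot v^i=-\dot x^j\partial_{v^j}G^i(x,v)$ along any curve preserves $\sigma(x)\,dv$. It also preserves $F$.

Thus $\Theta\equiv A^+$, and by volume comparison every point is a forward pole. The quoted proposition shows that the flag curvature vanishes identically and that there are no cut points. In particular $M$ is diffeomorphic to $\mathbb R^n$.

Conversely, under the stated conditions the Cartan–Hadamard theorem excludes cut points for both $F$ and its reverse. Every point is then a forward and a backward pole, and $A^+=\Theta=A^-$. Now apply (a). ∎

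**Corollary 4.** Normalize $A=1$. For a bubble $U$ with interior centre $x$ and scale $\lambda$, rescaling (2.2) gives
$$\|\nabla U\|_p^p\le S^p+C\lambda^{-N}X_x(\lambda).$$
Letting $\lambda\to\infty$ shows that the infimum in the corollary is at most $2$. So assume $\varepsilon=\delta(u)^{1/N}$ is small. We may assume it is positive, by Corollary 3.

By Theorem 1, after changing sign and rescaling, there is an interior point $x$ such that $U=W_{x,1}^{1/q}$ satisfies $\||u|^{q-1}u-U^q\|_1\le C\varepsilon$. Then $\int U^q\,d\mathsf m\le1+C\varepsilon$. This gives $X_x(1)\le C\varepsilon$, and so $\|\nabla U\|_p\le S+C\varepsilon$. The same bound holds for $\|\nabla u\|_p$. On the other hand, by (1.1),
$$\Big\|\nabla\frac{u+U}2\Big\|_p\ge S\,\|\min\{u_+,U\}\|_q\ge S-C\varepsilon.$$
The space of $L^p$ vector fields is uniformly convex of power type $\max\{2,p\}$. Hence $\|\nabla(u-U)\|_p\le C\varepsilon^{1/\max\{2,p\}}$. This use of uniform convexity follows Neumayer [Ne]. ∎

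## 6. Optimality of the exponents

We use two families of examples.

- For integer $N$, take $\mathbb R^N$ with the metric $d\rho^2+\phi(\rho)^2g_{\mathbb S^{N-1}}$. Here $\phi$ is smooth and concave, equals $\rho$ near $0$, and equals $(\rho+1)/2$ for large $\rho$. The sectional curvature is nonnegative and $\mathsf{AVR}=2^{1-N}$. Let $o$ be the origin, and normalize the volume so that $A=1$.
- For any real $N\ge2$, take $M=[1,\infty)$ with the measure $\mu$, and let $o=1$.

In both cases put $t=1+d(o,\cdot)$. Then $t_\#\mathsf m=\mu$ outside a bounded interval. Constants in this section may depend on the example.

There is $\kappa>0$ such that $\mathsf m(B_x(\kappa t(x)))\ge\frac32(\kappa t(x))^N$ for all $x$. On the half-line this is immediate. On the manifold, these balls are uniformly almost Euclidean for small $\kappa$, and the normalized volume density is $2^{N-1}\ge2$. The monotonicity noted after (2.3) then gives
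$$\mathsf m(B_x(r))\ge(r+c\,t(x))^N\qquad\text{for }r\ge\kappa t(x).\tag{6.1}$$

**Theorem 2.** The set $E=\{t\le R\}$ has deficit $O(R^{-N})$ and volume $r^N$ with $r\sim R$. By (6.1) and volume comparison, every ball of radius $r$ has volume at least $(1+c/R)r^N$. Hence $\mathsf m(E\triangle B_x(r))\ge c\,\mathsf m(E)/R$ for all $x$, and the exponent $1/N$ is optimal.

**Theorem 1.** Let $f_R=R^{-N}W(t/R)$. Its integral is $1+O(R^{-N})$, and the energy of $f_R^{1/q}$ is $S^p+O(R^{-N})$. So the normalization of $f_R^{1/q}$ has deficit $O(R^{-N})$. It suffices to show that, for large $R$,
$$\inf_{a>0,\ x,\ \lambda}\|f_R-aW_{x,\lambda}\|_1\ge c/R.\tag{6.2}$$

Suppose instead that $g=aW_{x,\lambda}$ satisfies $\|f_R-g\|_1=o(1/R)$ along a sequence $R\to\infty$. Divide distances, $t$ and $\lambda$ by $R$, and rescale the measure and densities accordingly. Then $f_R$ becomes $f=W(t)$, and the spaces converge to a cone or to $[0,\infty)$.

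We first show that the parameters converge. By volume comparison, a fixed fraction of the mass of $g$ lies in $B_x(\lambda)$, and $\sup g\le C\lambda^{-N}$. The measures $f\mathsf m$ neither concentrate nor escape to infinity. So $\lambda$ stays in a compact subset of $(0,\infty)$, while $a$ and $d(o,x)$ stay bounded. Every limit satisfies $aW_{x,\lambda}=W(t)$, which forces $x$ to be the vertex and $a=\lambda=1$. Thus
$$s:=t(x)\to0,\qquad h:=|a-1|+|\lambda-1|\to0.$$
Moreover $s\ge1/R$ and $|d(x,\cdot)-t|\le s$.

On each fixed annulus, Taylor's formula gives
$$g-f=(a\lambda^{-N}-1)W(t)+W'(t)\big(d(x,\cdot)-t-(\lambda-1)t\big)+O((s+h)^2).$$
Pass to a subsequence along which $(a\lambda^{-N}-1)/(s+h)\to\xi_1$ and $(\lambda-1)/(s+h)\to\xi_2$. Since $\|g-f\|_1=o(s)$, we obtain
$$\big|\xi_1W(t)/W'(t)-\xi_2t\big|\le1\qquad\text{for all }t>0.$$
But $W/W'=-(t+t^{1-p'})/(Np')$. Letting $t\to0$ gives $\xi_1=0$, and then letting $t\to\infty$ gives $\xi_2=0$. Hence $h=o(s)$.

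Now (6.1) and the layer-cake formula give
$$\int g\,d\mathsf m\ge a(1+cs)\ge1+\frac{c}{2R}.$$
This contradicts $\int g\,d\mathsf m=1+o(1/R)$. So (6.2) holds, which completes the proofs of Theorems 1 and 2. ∎
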